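# Asymptotic theory of the Laplace approximation for geostatistical generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geostatistical models for counts and binary data are usually fitted by replacing the likelihood with its Laplace approximation, as in the INLA and TMB software. The integral being approximated has as many dimensions as there are observations, so the classical justification does not apply. We determine when the approximation is valid under fixed domain asymptotics, for a latent Whittle–Matérn field of any given smoothness $\nu>0$ in dimension $d\le3$. The exact leading terms of the errors in the log-likelihood and in the score are obtained, whether or not the covariance model is correct. For Poisson and binomial data, the error in the log-likelihood vanishes if and only if $\nu>d/2$, whereas the resulting estimates and posterior distributions are asymptotically exact if and only if $\nu>d/4$. For $\nu<d/4$, the coverage of credible intervals for the microergodic parameter tends to zero. The exponential covariance in the plane lies on the boundary, where a bias of the order of the standard error persists. We compute this bias and give a correction that removes it.

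## 1. Introduction

Many spatial surveys record a count or a binary outcome at each site. In disease mapping, for example, individuals are tested for infection, and the log-odds of a positive test is modeled as a Gaussian random field [Diggle, Tawn and Moyeed (1998)]. The likelihood of the covariance parameters is then an integral over the values of the field at all $n$ sites. It is routinely replaced by its Laplace approximation, which is maximized in TMB [Kristensen et al. (2016)] and combined with a prior in INLA [Rue, Martino and Chopin (2009)]. With sparse responses, approximations of this type are known to bias variance components [Breslow and Lin (1995), Ferkingstad and Rue (2015)]. It is natural to ask whether the problem disappears when a fixed region is sampled more and more densely.

For Gaussian responses, likelihood theory in this fixed domain framework is well developed. When $d\le3$, the variance and the range of a Matérn field cannot be estimated separately, but a combination of them, the microergodic parameter, can [Zhang (2004)]. Limit distributions in the presence of measurement error were given by Chen, Simpson and Ying (2000) and Tang, Zhang and Banerjee (2021). For recent progress, see Simas and Wallin (2026) and Castruccio (2026). In all of these limit theorems the responses are Gaussian, so there is no integral to approximate.

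The accuracy of high-dimensional Laplace approximations has its own literature. Shun and McCullagh (1995) derived a formal series for the error. Rue, Martino and Chopin (2009) argued heuristically that accuracy depends on an effective number of parameters. Ogden (2017) showed that inference depends on the error in the score, and Ogden (2021) studied the series under summability conditions on the inverse Hessian, with applications to multilevel models. Rigorous bounds were obtained by Spokoiny (2023) when the cube of an effective dimension is $o(n)$, and by Katsevich (2024) when the square of the dimension is $o(n)$. Katsevich and Katsevich (2026) expanded the logarithm of the integral for dimensions nearly up to the large parameter. To our knowledge, no result determines when Laplace-based inference is valid for a geostatistical model.

Three features make this question difficult. First, the integral has dimension $n$, and its effective dimension $N=n^{d/(2\nu+d)}$ can be any power of $n$ below one. Second, in the interesting cases the error in the log-likelihood diverges, so validity depends on how the error varies with the parameters. Third, the range and the regression coefficients cannot be estimated consistently, so one cannot expand around their true values.

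We deal with the last two difficulties by an idea that Chang, Huang and Ing (2014) used for variable selection in Gaussian geostatistical regression. They separate the log-likelihood into layers of different magnitudes, and they use uniformly comparable covariance matrices to control each layer over the parameters that cannot be estimated. We apply the idea to the approximation error. Its size is $N^2/n$, its variation over one standard error of the microergodic parameter is of order $N^{3/2}/n$, and its variation over the whole range of the other parameters is $o(N^{3/2}/n)$. Our main results are as follows.

1. For every $\nu>0$, we find the leading terms, with constants, of the errors in the log-likelihood and in the microergodic score. The true latent surface may be any continuous function.
2. Under a correct covariance model, we prove that Laplace-based inference is asymptotically exact if and only if $\nu>d/4$. We also obtain the bias and the limiting coverage when $\nu\le d/4$.

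In terms of the effective dimension, the condition for valid inference is $N=o(n^{2/3})$.

Section 2 introduces the model and the approximation. Section 3 derives the approximation error, and Section 4 gives its consequences for inference. Examples appear in Section 5, and Section 6 discusses the scope of the results.

## 2. Models and approximations

### 2.1. Geostatistical generalized linear models

Let $D=[0,1]^d$ with $d\le3$. Fix $\nu>0$, and put
$$
a=\nu+\frac d2,\qquad \gamma=\frac d{2a}\in(0,1),\qquad h=n^{-1/(2a)},\qquad N=h^{-d}=n^\gamma,\qquad \varepsilon=(N/n)^{1/2}.
$$
Let $\Delta$ be the Neumann Laplacian on $D$. The orthonormal eigenfunctions $\psi_j$ of $-\Delta$ are uniformly bounded, and its eigenvalues satisfy $1+\zeta_j\asymp j^{2/d}$. For $\phi,\kappa>0$, define
$$
\mathcal P=\phi^{-1}(\kappa^2-\Delta)^a .
$$
The form domain $\mathcal H$ of $\mathcal P$ embeds in $C(D)$. Let $\eta$ be the centered continuous Gaussian field with covariance operator $\mathcal P^{-1}$. This is the Whittle–Matérn field of Lindgren, Rue and Lindström (2011). Its covariance is a Matérn covariance with smoothness $\nu$, inverse range $\kappa$ and variance $\sigma^2$, summed over the reflections of $D$. The parameter $\phi$ is a constant multiple of the microergodic parameter $\sigma^2\kappa^{2\nu}$.

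The linear predictor is $u(s)=X(s)'\beta+\eta(s)$. Each regressor $X_l$ is assumed to satisfy
$$
\sum_j(1+\zeta_j)^{a+1}\langle X_l,\psi_j\rangle^2<\infty,\tag{2.1}
$$
as the intercept does. Let $s_1,\dots,s_n\in D$ be distinct sites, which may depend on $n$. Given $u$, the responses $Y_i$ are independent, with densities
$$
\exp\{yu_i-b(u_i)\},\qquad u_i=u(s_i),\tag{2.2}
$$
relative to a fixed measure.

Write $t=\log\phi$, $\lambda=(\kappa,\beta)$ and $\theta=(t,\lambda)$. The parameter space $\Theta$ is a compact box on which $\kappa>0$. The vector $(u_i)$ has mean $m$ and covariance matrix $K$, and we put $Q=K^{-1}$. The operators $\mathcal P$, $\theta\in\Theta$, are bounded by constant multiples of one another. Hence so are the matrices $Q$, uniformly in $n$. This is the analogue of condition (C1) of Chang, Huang and Ing (2014).

### 2.2. Laplace approximation

The log-likelihood is
$$
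\ell(\theta)=\log \mathrm E_{u\sim N(m,K)}\exp\Big[\sum_i\{Y_iu_i-b(u_i)\}\Big].
$$
Let $\hat u=\hat u(\theta)$ be the unique maximizer in
$$
M(\theta)=\max_{u\in\mathbb R^n}\Big[\sum_i\{Y_iu_i-b(u_i)\}-\tfrac12(u-m)'Q(u-m)\Big].
$$
Put $W=\operatorname{diag}\{b''(\hat u_i)\}$ and $G=(Q+W)^{-1}$. The Laplace approximation is
$$
\ell_L(\theta)=M(\theta)-\tfrac12\Psi(\theta),\qquad \Psi(\theta)=\log\det(I+KW).
$$

Let $\hat t$ and $\hat t_L$ be the $t$-coordinates of any global maximizers of $\ell$ and $\ell_L$ on $\Theta$. Fix a continuous positive prior density on $\Theta$, and let $\Pi$ and $\Pi_L$ be the posterior distributions formed with $e^{\ell}$ and $e^{\ell_L}$. Thus $\Pi_L$ is the INLA approximation with hyperparameter $\theta$.

Write $b_{3i}=b'''(\hat u_i)$, $b_{4i}=b^{(4)}(\hat u_i)$ and $g_i=b_{3i}G_{ii}$. The first term in the series of Shun and McCullagh (1995) is
$$
T(\theta)=-\frac18\sum_ib_{4i}G_{ii}^2+\frac18\,g'Gg+\frac1{12}\sum_{i,j}b_{3i}b_{3j}G_{ij}^3.\tag{2.3}
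$$

## 3. Approximation error under an arbitrary latent surface

In this section the covariance model need not be correct. The data follow (2.2) with $u=u_n^*$, where the $u_n^*$ are nonrandom continuous functions converging uniformly to a function $u_0$. Random surfaces are covered by conditioning. Constants may depend on $u_0$ and $\Theta$, and all estimates are uniform in $\theta\in\Theta$. We need two conditions.

**(C1)** The function $b$ is finite on $\mathbb R$, $b''>0$, and $|b^{(j)}(u)|\le Ce^{C|u|}$ for $j\le5$.

**(C2)** There are a continuous density $q>0$ on $D$ and partitions of $D$ into cubes $V$ of side $\delta_n$ such that $\delta_n/h\to0$, $n\delta_n^d/\log n\to\infty$, and
$$
\max_V\frac1{|V|}\Big|\frac{\#\{i:s_i\in V\}}n-\int_Vq\Big|\to0 .
$$

Condition (C1) holds for the Poisson and binomial families. Since $nh^d=n^{1-\gamma}$, condition (C2) holds for regular grids. By Bernstein's inequality, it also holds almost surely for sites drawn independently from $q$.

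Let $w=b''(u_0)$ and $\rho=qw$. Define
$$
k(x)=\frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{e^{\mathrm i\omega'x}}{1+|\omega|^{2a}}\,d\omega,\qquad k_0=k(0),\qquad k_3=\int k^3 .
$$
Then $\int k=1$. Both $k_0$ and $k_3$ are positive, because $k$ has a positive Fourier transform. The constant in the approximation error is
$$
B=\int_Dq\,\rho^{2\gamma-2}\left[\frac{k_0^2}8\Big\{\frac{b'''(u_0)^2}{w}-b^{(4)}(u_0)\Big\}+\frac{k_3}{12}\,\frac{b'''(u_0)^2}{w}\right]ds.\tag{3.1}
$$

Three propositions prepare for the main theorem. The first is an equivalent kernel result in the spirit of Silverman (1984) and Nychka (1995). For a finite signed measure $\mu$ on $D$, let
$$
\|\mu\|_h=\sup_sh^{-d}|\mu|\{s':|s'-s|\le h\},\qquad [\mu]=\max_V|\mu(V)|/|V|.
$$
Let $H_c=(\mathcal P/n+c)^{-1}$ for $c>0$. For weights $w_i>0$, put $\mu_W=n^{-1}\sum_iw_i\delta_{s_i}$, where $\delta_s$ is the point mass at $s$. By the Lax–Milgram theorem, the equation
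$$
(\mathcal P/n+\mu_W)f=\mu\tag{3.2}
$$
has a unique weak solution $f\in\mathcal H$.

**Proposition 3.1.** *Assume (C2). Let $w$ be any positive continuous function, and let $\rho=qw$. There is $\varpi_0>0$ such that, for large $n$ and all weights with $\varpi:=\max_i|w_i-w(s_i)|\le\varpi_0$, the solution of (3.2) satisfies*
$$
\|f\|_\infty\le C\|\mu\|_h,\qquad \sup_s|f(s)-(H_{\rho(s)}\mu)(s)|\le\{C\varpi+o(1)\}\|\mu\|_h.\tag{3.3}
$$
*The matrix $G=\{Q+\operatorname{diag}(w_i)\}^{-1}$ satisfies*
$$
\max_i\sum_j|G_{ij}|\le C,\qquad \max_{i,j}|G_{ij}|\le C\varepsilon^2.\tag{3.4}
$$
*If $\varpi\to0$, then uniformly in $j$ and in sites $s_i$ at distance at least $h^{1/2}$ from $\partial D$,*
$$
\varepsilon^{-2}G_{ij}=\rho_i^{-1}(\phi\rho_i)^\gamma\,k\big((\phi\rho_i)^{1/(2a)}(s_i-s_j)/h\big)+o(1),\qquad \rho_i=\rho(s_i).\tag{3.5}
$$
*Finally, every $f\in\mathcal H$ satisfies*
$$
n\int_Df^2\le C\Big\{\langle f,\mathcal Pf\rangle+\sum_if(s_i)^2\Big\}.\tag{3.6}
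$$

*Proof.* Let $c$ range over a compact subset of $(0,\infty)$. By Poisson summation, $H_c$ has the kernel
$$
H_c(s,s')=h^{-d}\sum_\iota k_{n,c}\{(s-\iota s')/h\}.
$$
Here $\iota$ runs over the group generated by the reflections in the faces of $D$, and $k_{n,c}$ is the inverse Fourier transform of $\{\phi^{-1}(\kappa^2h^2+|\omega|^2)^a+c\}^{-1}$.

The derivatives of this symbol of order at most $d+1$ are $O(1+|\omega|^{2a-d-1})$ for $|\omega|\le1$ and $O(|\omega|^{-2a})$ for $|\omega|>1$. These bounds are integrable, even after multiplication by $|\omega|^{\nu_1}$, where $\nu_1=\min(\nu,1)$. Hence the product of $k_{n,c}$ with any monomial of degree at most $d+1$ is bounded and $\nu_1$-Hölder, uniformly. Since $|s-\iota s'|\ge|s-s'|$, summing over $\iota$ gives
$$
|H_c(s,s')|\le Ch^{-d}(1+|s-s'|/h)^{-d-1}.\tag{3.7}
$$
Likewise, moving either argument by $r\le h$ changes the kernel by at most $(r/h)^{\nu_1}$ times a bound of this form. By dominated convergence of the symbols,
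$$
k_{n,c}(x)\to c^{-1}(\phi c)^\gamma k\{(\phi c)^{1/(2a)}x\}\quad\text{uniformly}.\tag{3.8}
$$

Define
$$
\|f\|_{(h)}=\|f\|_\infty+\sup_{0<|s-s'|\le h}|f(s)-f(s')|\,(h/|s-s'|)^{\nu_1}.
$$
The kernel bounds imply
$$
\|H_c\mu\|_{(h)}\le C\|\mu\|_h,\qquad 
\|H_c(f\mu)\|_\infty\le C\|f\|_{(h)}\big\{[\mu]+(\delta_n/h)^{\nu_1}\|\mu\|_h\big\}.\tag{3.9}
$$
For the second inequality, replace $H_c(s,\cdot)f(\cdot)$ on each cube $V$ by its value at the center.

For every $c$, the solution of (3.2) satisfies
$$
f=H_c\mu+H_c\{f(c-\rho)\,ds\}+H_c\{f(\rho\,ds-\mu_W)\}.\tag{3.10}
$$
By (C2), $\|\mu_W\|_h\le C$ and $[\rho\,ds-\mu_W]\le C\varpi+o(1)$. Taking $c=1$ in (3.10) gives $\|f\|_{(h)}\le C(\|\mu\|_h+\|f\|_\infty)$.

Now evaluate (3.10) at $s$ with $c=\rho(s)$. The second term is $o(\|f\|_\infty)$, by (3.7) and the uniform continuity of $\rho$. The third is bounded by (3.9). Therefore
$$
|f(s)-(H_{\rho(s)}\mu)(s)|\le\{C\varpi+o(1)\}(\|\mu\|_h+\|f\|_\infty).
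$$
For small $\varpi_0$, the term $\|f\|_\infty$ can be absorbed, and (3.3) follows.

If $\mu=n^{-1}\sum_iy_i\delta_{s_i}$, then $f(s_i)=(Gy)_i$. In this case $\|\mu\|_h\le C\|y\|_\infty$, and $\|\mu\|_h=\varepsilon^2$ when $y$ is a coordinate vector. This proves (3.4). Together with (3.8), it also proves (3.5), because the reflected terms are negligible at the sites considered.

Finally, the solution operator of (3.2) is symmetric on $L^2(D)$ and bounded on $L^\infty(D)$ by (3.3). By duality and interpolation, its norm on $L^2(D)$ is at most $C$. Thus $\mathcal P/n+\mu_W\ge1/C$ as a quadratic form, which gives (3.6). ∎

Write $u_i^*=u_n^*(s_i)$, $e_i=Y_i-b'(u_i^*)$ and $\mu_e=n^{-1}\sum_ie_i\delta_{s_i}$. The $e_i$ are independent, centered and uniformly subexponential. Bernstein's inequality, (C2) and the Borel–Cantelli lemma give
$$
\|\mu_e\|_h=O(1),\qquad[\mu_e]\to0\quad\text{almost surely}.\tag{3.11}
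$$
The rest of this section is deterministic, given (3.11).

**Proposition 3.2.** *Under (C1), (C2) and (3.11), $\max_i|\hat u_i-u_0(s_i)|\to0$ and $\|\partial_t\hat u\|_\infty\to0$, uniformly on $\Theta$.*

*Proof.* Let $\tilde b_i$ equal $b$ on $[u_i^*-\delta,u_i^*+\delta]$, and extend it to a $C^2$ function with constant second derivative on either side. Choose $\delta>0$ so small that $|\tilde b_i''-w(s_i)|\le\varpi_0$ for large $n$. Let $\hat f\in\mathcal H$ maximize
$$
\sum_i\big[Y_if(s_i)-\tilde b_i\{m_i+f(s_i)\}\big]-\tfrac12\langle f,\mathcal Pf\rangle .
$$
Put $f^*=u_n^*-X'\beta$. The first-order condition is
$$
(\mathcal P/n+\mu_{\bar W})\hat f=\mu_e+f^*\mu_{\bar W},\tag{3.12}
$$
where each weight $\bar w_i$ is an average of $\tilde b_i''$.

Let $f_1=H_1(f^*ds+\mu_e)$. The functions $f^*$ are bounded and equicontinuous, and $H_1$ maps the constant $1$ to a constant tending to $1$. Hence (3.7), (3.9) and (3.11) give $\|f_1-f^*\|_\infty\to0$. Subtracting the equation for $f_1$ from (3.12) yields
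$$
(\mathcal P/n+\mu_{\bar W})(\hat f-f_1)=(f^*-f_1)(\mu_{\bar W}-ds).
$$
By (3.3), $\|\hat f-f^*\|_\infty\to0$. So $m_i+\hat f(s_i)$ eventually lies where $\tilde b_i=b$, and it equals $\hat u_i$ by strict concavity.

Differentiating $Q(\hat u-m)=Y-b'(\hat u)$ and using $\partial_tQ=-Q$, we get
$$
\partial_t\hat u=GQ(\hat u-m)=G\{Y-b'(\hat u)\}.\tag{3.13}
$$
Now $\|Ge\|_\infty\to0$ by (3.3), (3.9) and (3.11). Also $\|G\{b'(\hat u)-b'(u^*)\}\|_\infty\to0$ by (3.4). ∎

Next, define
$$
R_i(x)=b(\hat u_i+x)-b(\hat u_i)-b'(\hat u_i)x-\tfrac12b''(\hat u_i)x^2 .
$$
For $0<\tau\le1$ and $x\in\mathbb R^n$, put $R^\tau(x)=\tau^{-2}\sum_iR_i(\tau x_i)$. Let $\pi_\tau$ be the distribution with density proportional to $\exp\{-x'G^{-1}x/2-R^\tau(x)\}$, and let $\mathrm E_\tau$ be its expectation. Thus $\pi_1$ is the conditional law of $u-\hat u$ given $Y$ under $\theta$. Integration by parts gives, for smooth $F$ of at most exponential growth together with its gradient,
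$$
\mathrm E_\tau(x_iF)=\sum_jG_{ij}\mathrm E_\tau(\partial F/\partial x_j)-\mathrm E_\tau\{(G\nabla R^\tau)_iF\}.\tag{3.14}
$$
Combining such identities with bounds on an inverse Hessian is a familiar device for lattice systems; see Helffer and Sjöstrand (1994).

We use two facts about a density $e^{-U}$ with $U$ convex.

- If $\nabla^2U\ge\Sigma^{-1}$, then $x_i-\mathrm Ex_i$ is sub-Gaussian with variance proxy $\Sigma_{ii}$. This follows from Bakry and Émery (1985).
- The probability of $\{\|x\|_\infty\le r\}$ is a log-concave function of $r$ [Prékopa (1973)].

**Proposition 3.3.** *Under (C1), (C2) and (3.11), for any fixed $p,c\ge0$ we have $\mathrm E_\tau(|x_i|^pe^{c|x_i|})=O(\varepsilon^p)$, uniformly in $i$, $\tau$ and $\theta$.*

*Proof.* Modify each summand of $R^\tau$ outside $[-\delta,\delta]$ by keeping its second derivative constant there. Call the result $\tilde R$ and the corresponding distribution $\tilde\pi$. The diagonal matrix $\nabla^2\tilde R$ has entries $O(\delta)$, and $G^{-1}\ge W$. For small fixed $\delta$, the potential of $\tilde\pi$ therefore has Hessian at least $G^{-1}/2$. By (3.4), the centered coordinates are sub-Gaussian with variance proxy $O(\varepsilon^2)$.

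The mean $\bar x$ of $\tilde\pi$ satisfies $\bar x=-G\,\mathrm E_{\tilde\pi}\nabla\tilde R$. Hence (3.4) gives $\|\bar x\|_\infty\le C\delta(\|\bar x\|_\infty+\varepsilon)$, and so $\|\bar x\|_\infty=O(\varepsilon)$ for small $\delta$. The assertion thus holds for $\tilde\pi$. Moreover, $\tilde\pi(\|x\|_\infty>\delta/2)\le\exp(-n^{c_1})$ for some $c_1>0$.

To transfer this to $\pi_\tau$, let $\chi(r)=\log\pi_\tau(\|x\|_\infty\le r)$. The two distributions agree conditionally on $\|x\|_\infty\le\delta$, so $\chi(\delta)-\chi(\delta/2)\le2\exp(-n^{c_1})$. By concavity,
$$
\chi(n)-\chi(\delta/2)\le(4n/\delta)\exp(-n^{c_1}).
$$
The potential $U$ of $\pi_\tau$ has $\nabla U(0)=0$ and $\nabla^2U\ge Q$. Thus $\mathrm E_\tau x'Qx\le\mathrm E_\tau x'\nabla U=n$, which gives $|\mathrm E_\tau x_i|\le Cn^{1/2}$. The centered coordinates are sub-Gaussian with variance proxy $K_{ii}\le C$, so $\chi(n)\ge-e^{-n}$.

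It follows that $\pi_\tau(\|x\|_\infty>\delta/2)\le\exp(-n^{c_2})$ for some $c_2>0$. By sub-Gaussianity, each $x_i$ then has bounded mean and bounded exponential moments under $\pi_\tau$. On $\{\|x\|_\infty\le\delta\}$ we use the bound for $\tilde\pi$, and on its complement the Cauchy–Schwarz inequality. ∎

**Theorem 3.1.** *Assume (C1) and (C2). For every $\nu>0$, almost surely and uniformly in $\theta\in\Theta$,*
$$
\ell(\theta)-\ell_L(\theta)=T(\theta)+O(\varepsilon N^2/n)=\frac{N^2}n\{\phi^{2\gamma}B+o(1)\},\tag{3.15}
$$
$$
\partial_t\{\ell(\theta)-\ell_L(\theta)\}=\frac{N^2}n\{2\gamma\phi^{2\gamma}B+o(1)\}.\tag{3.16}
$$

*Proof.* Note that $N^2/n=n\varepsilon^4$. We first compute some moments of $\pi_\tau$. Write $O_j$ for a variable whose $L^p(\pi_\tau)$ norm is $O(\varepsilon^j)$ for every finite $p$, uniformly in the indices. By (C1) and Proposition 3.3,
$$
\frac{\partial R^\tau}{\partial x_i}=\frac\tau2b_{3i}x_i^2+\frac{\tau^2}6b_{4i}x_i^3+O_4,\qquad 
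\frac{\partial^2R^\tau}{\partial x_i^2}=\tau b_{3i}x_i+\frac{\tau^2}2b_{4i}x_i^2+O_3.\tag{3.17}
$$
By (3.4) and Minkowski's inequality, $(G\nabla R^\tau)_i=O_2$. Taking $F=x_j$, $1$, $x_ix_j^2$ and $x_i^2$ in (3.14), in this order, we obtain
$$
\begin{aligned}
\mathrm E_\tau x_ix_j&=G_{ij}+O(\varepsilon^3),\\
\mathrm E_\tau x_i&=-\tfrac\tau2(Gg)_i+O(\varepsilon^3),\\
\mathrm E_\tau x_i^2x_j^2&=G_{ii}G_{jj}+2G_{ij}^2+O(\varepsilon^5),\\
\mathrm E_\tau x_i^3&=-\tau\Big\{\tfrac32G_{ii}(Gg)_i+\sum_jb_{3j}G_{ij}^3\Big\}+O(\varepsilon^5).
\end{aligned}\tag{3.18}
$$

*The error in the log-likelihood.* Let $\mathcal E(\tau)=\log\mathrm E_{x\sim N(0,G)}\exp\{-R^\tau(x)\}$. Then $\mathcal E(1)=\ell-\ell_L$. Also $\mathcal E(0+)=0$ by dominated convergence, since the potential is at least $x'Qx/2$. By (3.18),
$$
\mathcal E'(\tau)=-\sum_i\mathrm E_\tau\Big(\frac{b_{3i}x_i^3}6+\frac{\tau b_{4i}x_i^4}{12}+O_5\Big)=2\tau T+O(n\varepsilon^5).
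$$
Integration over $\tau$ gives the first equality in (3.15).

We now evaluate $T$. By (3.4), the $o(n)$ indices $i$ with $s_i$ within $2h^{1/2}$ of $\partial D$ contribute $o(n\varepsilon^4)$ to (2.3). For the other indices, Proposition 3.2 allows us to apply (3.3) and (3.5) with $\varpi\to0$. Replacing sums by integrals through (C2), we find
$$
\begin{aligned}
G_{ii}&=\varepsilon^2\{k_0\phi^\gamma\rho_i^{\gamma-1}+o(1)\},\\
(Gg)_i&=g_i/w(s_i)+o(\varepsilon^2),\\
\sum_jb_{3j}G_{ij}^3&=\varepsilon^4\{k_3\phi^{2\gamma}\rho_i^{2\gamma-2}b_{3i}/w(s_i)+o(1)\}.
\end{aligned}
$$
The second line uses (3.3) with $\mu=n^{-1}\sum_jg_j\delta_{s_j}$, together with $\int k=1$. In the third line, replacing $G_{ij}$ by its approximation (3.5) costs $o(\varepsilon^4)$, because both arrays satisfy (3.4). Summing over $i$ gives $T=n\varepsilon^4\{\phi^{2\gamma}B+o(1)\}$. This completes the proof of (3.15).

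*The error in the score.* Take $\tau=1$ and drop it from the notation. Let $\partial$ denote differentiation in any one coordinate of $\theta$. Let $S(u)$ be the corresponding derivative of the logarithm of the $N(m,K)$ density. It is quadratic in $u$, with Hessian $-\partial Q$. Implicit differentiation gives $\partial\hat u=G\nabla S(\hat u)$, and
$$
\begin{aligned}
\partial\ell&=S(\hat u)+\nabla S(\hat u)'\mathrm Ex-\tfrac12\operatorname{tr}\{(\partial Q)\mathrm Exx'\},\\
\partial\ell_L&=S(\hat u)-\tfrac12\operatorname{tr}(G\,\partial Q)-\tfrac12g'\partial\hat u .
\end{aligned}
$$
Applying (3.14) once and twice, respectively, gives
$$
\mathrm Ex=-G\,\mathrm E\nabla R,\qquad \mathrm Exx'=G-G\Xi G,\qquad\text{where }\ \Xi=\mathrm E\{\nabla^2R-\nabla R(\nabla R)'\}.
$$
With $G^\circ=-G(\partial Q)G$, we arrive at the exact identity
$$
\partial(\ell-\ell_L)=-(\partial\hat u)'\big(\mathrm E\nabla R-\tfrac12g\big)-\tfrac12\operatorname{tr}(G^\circ\Xi).\tag{3.19}
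$$

By (3.17) and (3.18), the diagonal matrix $\mathrm E\nabla^2R$ has entries $O(\varepsilon^2)$, and $\mathrm E\{\nabla R(\nabla R)'\}$ has entries $O(\varepsilon^4)$. So (3.4) gives $\mathrm Ex_i^2-G_{ii}=-(G\Xi G)_{ii}=O(\varepsilon^4)$. Since $\mathrm Ex_i^3=O(\varepsilon^4)$ as well,
$$
\|\mathrm E\nabla R-\tfrac12g\|_\infty=O(\varepsilon^4).\tag{3.20}
$$

Now let $\partial=\partial_t$. By (3.20) and Proposition 3.2, the first term in (3.19) is $o(n\varepsilon^4)$. The matrix $G^\circ=G-GWG$ satisfies (3.4). Hence, by (3.17) and (3.18), the second term equals
$$
-\frac14\sum_ib_{4i}G_{ii}G^\circ_{ii}+\frac14\sum_ib_{3i}G^\circ_{ii}(Gg)_i+\frac18g'G^\circ g+\frac14\sum_{i,j}b_{3i}b_{3j}G_{ij}^2G^\circ_{ij}+O(n\varepsilon^5).
$$
Apart from the remainder, this is the derivative of (2.3) in $t$ with $W$, $b_{3i}$ and $b_{4i}$ held fixed.

With these quantities fixed, our evaluation of $T$ still gives $T/(n\varepsilon^4)\to e^{2\gamma t}B$ on every compact range of $t$. The second derivative of $T/(n\varepsilon^4)$ in $t$ is bounded, since each $t$-derivative of $G$ is a polynomial in $G$ and $W$ that satisfies (3.4). The first derivatives therefore converge, and (3.16) follows. ∎

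**Remark 3.1.** We have $N^2/n=n^{(d-2\nu)/(d+2\nu)}$. When $B\ne0$, the ratio of the approximate to the exact likelihood therefore tends to one if and only if $\nu>d/2$. The effective number of parameters $\operatorname{tr}(GW)$ is of order $N$.

## 4. Inference under a correct covariance model

Suppose now that the data come from the model of Section 2.1 with parameter $\theta_0=(t_0,\lambda_0)\in\Theta$, where $t_0$ is interior to its range. Let $u_0$ be the true linear predictor, so that $w$, $\rho$ and $B$ are random. Define
$$
J=\tfrac12(1-\gamma)k_0\phi_0^\gamma\int_D\rho^\gamma,\qquad A=2\gamma\phi_0^{2\gamma}B,\qquad r_n=\frac{N^{3/2}}n=n^{(d-4\nu)/(2d+4\nu)},
$$
and
$$
\Lambda(t)=J\,(\phi/\phi_0)^\gamma(\phi_0/\phi-1).
$$
Then $\Lambda(t_0)=0$, $\Lambda'(t_0)=-J$, and $\Lambda'<0$ everywhere. One more condition determines the sign of the bias.

**(C3)** The function $b''$ is log-concave and not constant.

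The Poisson and binomial families satisfy (C3). Under (C3), both terms in (3.1) are nonnegative. The zeros of the analytic function $b'''$ are isolated, and $u_0(s)$ has a continuous distribution. Hence $A>0$ almost surely.

The next proposition separates the layer involving $t$ from the layer involving $\lambda$. To cover local alternatives, we allow the true value of $\phi$ to be a sequence $\phi_n^*\to\phi_0$. We realize the true surface as $u_n^*=X'\beta_0+(\phi_n^*/\phi_0)^{1/2}(u_0-X'\beta_0)$, so that Section 3 applies conditionally on $u_0$.

**Proposition 4.1.** *Assume (C1) and (C2), and let $\phi_n^*\to\phi_0$. Uniformly in $\theta\in\Theta$,*
$$
N^{-1}\partial_t^2\ell_L=\Lambda'(t)+o_p(1),\qquad \nabla_\lambda\partial_t\ell_L=o_p(N^{1/2}),\qquad \nabla_\lambda(\ell-\ell_L)=o_p(r_n).\tag{4.1}
$$

*Proof.* *Derivatives of the precision matrix.* Put $\vartheta=\max(h^2,n^{-1})$. Since $d\le3$, we have $\vartheta N^{1/2}\to0$. The operator $\mathcal P_\kappa=\partial_\kappa\mathcal P$ is a positive multiple of $(\kappa^2-\Delta)^{a-1}$, so comparison of eigenvalues gives
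$$
0\le\mathcal P_\kappa\le C\vartheta(\mathcal P+n).\tag{4.2}
$$
For $y\in\mathbb R^n$, the function $f_y=\mathcal P^{-1}\sum_i(Qy)_i\delta_{s_i}$ interpolates $y$. With $Q_\kappa=\partial_\kappa Q$, and with $X_l$ also denoting the vector of its values at the sites,
$$
y'Qy=\langle f_y,\mathcal Pf_y\rangle,\qquad y'Q_\kappa y=\langle f_y,\mathcal P_\kappa f_y\rangle,\qquad X_l'Qy=\langle X_l,\mathcal Pf_y\rangle .
$$
It follows from (4.2), (3.6) and (2.1) that
$$
0\le Q_\kappa\le C\vartheta G^{-1},\qquad |X_l'Qy|\le C(y'Q_\kappa y)^{1/2}.\tag{4.3}
$$

*The size of the mode.* Let $v=\hat u-m$. We claim that
$$
v'Qv=O_p(N),\qquad v'Q_\kappa v=o_p(N^{1/2}).\tag{4.4}
$$
Write $f^*=f^0+f^1$, where $f^1$ is the part of the true centered field along the $\psi_j$ with $j>N$. Taking expectations in the eigenfunction expansion gives
$$
\langle f^0,\mathcal Pf^0\rangle=O_p(N),\qquad \sum_if^1(s_i)^2=O_p(N),\qquad 
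\langle f^0,\mathcal P_\kappa f^0\rangle=O_p\Big(\sum_{j\le N}j^{-2/d}\Big)=o_p(N^{1/2}).
$$
Also $e'(Q+I)^{-1}e=O_p(N)$, by (3.4) with $w\equiv1$. These bounds are uniform in $\theta$, by the comparability noted in Section 2.1.

Test (3.12) against $f=\hat f-f^0$. The Cauchy–Schwarz inequality gives
$$
\langle f,\mathcal Pf\rangle+\sum_if(s_i)^2\le C\Big\{e'(Q+I)^{-1}e+\langle f^0,\mathcal Pf^0\rangle+\sum_if^1(s_i)^2\Big\}=O_p(N).
$$
By (4.2) and (3.6), $\langle f,\mathcal P_\kappa f\rangle=O_p(\vartheta N)$. Since $f_v=\hat f=f+f^0$, the claim (4.4) follows.

*Derivatives of the mode.* Let $\|y\|_*^2=y'G^{-1}y$, so that $\|y\|\le C\|y\|_*$ and $\|Gy\|_*\le C\|y\|$. Put $\dot u=\partial_t\hat u$. By (3.13) and (4.4), $\|\dot u\|_*^2\le v'Qv=O_p(N)$.

For a component of $\lambda$, the vector $\partial\hat u$ equals $-GQ_\kappa v$ or $GQX_l$. Hence (4.3) and (4.4) give
$$
\|\partial\hat u\|_*^2\le C\vartheta(1+v'Q_\kappa v)=o_p(1).\tag{4.5}
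$$
For any coordinate, differentiation of (3.13) yields
$$
\partial\dot u=-G(\partial Q+\partial W)\dot u-GW\partial\hat u,\qquad \partial W=\operatorname{diag}(b_{3i}\,\partial\hat u_i).
$$
Recall that $\|\dot u\|_\infty\to0$. Writing $\|\cdot\|_F$ for the Frobenius norm, we conclude that
$$
\|\partial\dot u\|_*+\|\partial W\|_F+\|\partial\partial_tW\|_F=
\begin{cases}O_p(N^{1/2}),&\partial=\partial_t,\\ O_p(1),&\partial\text{ a derivative in }\lambda.\end{cases}\tag{4.6}
$$

*Second derivatives of $\ell_L$.* We have
$$
\partial_tM=\tfrac12v'Qv,\qquad \partial_t\Psi=\operatorname{tr}\{G(W+\partial_tW)\},\qquad \partial G=G^\circ-G(\partial W)G.
$$
The diagonals of $G$ and of $G(W+\partial_tW)G$ have entries $O(\varepsilon^2)$, and hence Euclidean norm $O(\varepsilon N^{1/2})$. Therefore
$$
\partial\partial_t\Psi=\operatorname{tr}\{G^\circ(W+\partial_tW)\}+O\big\{\varepsilon N^{1/2}(\|\partial W\|_F+\|\partial\partial_tW\|_F)\big\}.\tag{4.7}
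$$

First let $\partial$ be a derivative in $\lambda$. Then $-C\vartheta G\le G^\circ\le0$ by (4.3), and $\operatorname{tr}G=O(N)$. So (4.7) is $O_p(\vartheta N+\varepsilon N^{1/2})=o_p(N^{1/2})$. By (4.3)–(4.5),
$$
\partial\partial_tM=\tfrac12v'(\partial Q)v+v'Q\,\partial\hat u-v'Q\,\partial m=o_p(N^{1/2}).
$$
This proves the second assertion in (4.1). For the third, (3.19), (3.20) and (4.5) give
$$
|\partial(\ell-\ell_L)|\le Cn^{1/2}\varepsilon^4\|\partial\hat u\|+C\vartheta(N\varepsilon^2+n\varepsilon^4)=o_p(N^{1/2}\varepsilon^2),
$$
and $N^{1/2}\varepsilon^2=r_n$.

Next let $\partial=\partial_t$. Then
$$
\partial_t^2\ell_L=-\tfrac12v'Qv+v'Q\dot u-\tfrac12\operatorname{tr}\{GW-(GW)^2\}+o_p(N).
$$
By (4.4) and (4.6), the displayed terms and their derivatives in $t$ are $O_p(N)$. So $N^{-1}\partial_t^2\ell_L$ is asymptotically equicontinuous in $t$, uniformly in $\lambda$, and can be approximated by second differences. By the second assertion in (4.1), these differences do not depend on $\lambda$ in the limit. It thus suffices to show that, for each fixed $t$,
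$$
N^{-1}\{\ell_L(t,\lambda_0)-\ell_L(\theta_0)\}\overset P\to\int_{t_0}^t\Lambda.\tag{4.8}
$$

*Proof of (4.8).* By (3.4) and (3.5), $N^{-1}\partial_t\Psi\to k_0\phi^\gamma\int\rho^\gamma$ uniformly. To treat $M$, fix a nonrandom positive continuous function $w_1$. Put $W_1=\operatorname{diag}\{w_1(s_i)\}$, $G_1=(Q+W_1)^{-1}$ and $v^*=u^*-m$. At $\lambda=\lambda_0$ we have $v^*\sim N\{0,(\phi_n^*/\phi)K\}$. Consider
$$
\begin{aligned}
M_{w_1}&=\max_x\big\{e'x-\tfrac12x'W_1x-\tfrac12(v^*+x)'Q(v^*+x)\big\}\\
&=\tfrac12e'G_1e-e'G_1Qv^*-\tfrac12v^{*\prime}(K+W_1^{-1})^{-1}v^* .
\end{aligned}
$$
Given $u_0$, the form $e'G_1e$ has mean $\sum_ib''(u_i^*)(G_1)_{ii}$ and variance $O(N)$. The cross term is $O_p(N^{1/2})$, because $\mathrm E\|G_1Qv^*\|^2\le C\operatorname{tr}G_1$. The last form has mean $(\phi_n^*/\phi)\operatorname{tr}(G_1W_1)$ and variance $O(N)$. Proposition 3.1 then gives
$$
N^{-1}M_{w_1}\overset P\to\tfrac12k_0\phi^\gamma\int(qw_1)^\gamma\,(w/w_1-\phi_0/\phi).
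$$

Let $M^*=M-\sum_i\{Y_iu_i^*-b(u_i^*)\}$. By the proof of Proposition 3.2, $M$ is eventually unchanged when $b$ is replaced by the $\tilde b_i$, however small the fixed $\delta$ is. Hence, on the event $w_1<w<w_2$, we eventually have $M_{w_2}\le M^*\le M_{w_1}$. Letting $w_1$ and $w_2$ range over a countable dense set gives
$$
N^{-1}M^*\overset P\to\tfrac12k_0\phi^\gamma(1-\phi_0/\phi)\int\rho^\gamma .
$$
Thus, up to a term free of $t$, $N^{-1}\ell_L$ converges to $\tfrac12k_0\phi^\gamma(1-\phi_0/\phi-1/\gamma)\int\rho^\gamma$. The derivative of this limit in $t$ is $\Lambda(t)$, which proves (4.8). ∎

Let $Z$ be standard normal and independent of $u_0$, with distribution function $\Phi$, and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Let $c_n$ be the probability that the equal-tailed $1-\alpha$ credible interval for $\phi$ under $\Pi_L$ contains $\phi_0$. Total variation distance is normalized to lie in $[0,1]$.

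**Theorem 4.1.** *Suppose that the data follow the model of Section 2.1 with parameter $\theta_0$, and that (C1)–(C3) hold.*

*(i) If $\nu>d/4$, then*
$$
N^{1/2}(\hat t_L-\hat t)\overset P\to0,\qquad N^{1/2}(\hat t_L-t_0)\overset d\to J^{-1/2}Z,
$$
$$
\|\Pi_L-\Pi\|_{TV}\overset P\to0,\qquad c_n\to1-\alpha .
$$

*(ii) If $\nu=d/4$, then*
$$
N^{1/2}(\hat t_L-\hat t)\overset P\to-A/J,\qquad N^{1/2}(\hat t_L-t_0)\overset d\to J^{-1/2}Z-A/J,
$$
$$
\|\Pi_L-\Pi\|_{TV}\overset P\to2\Phi\big(\tfrac12AJ^{-1/2}\big)-1>0,\qquad c_n\to P\big(|Z-AJ^{-1/2}|\le z_\alpha\big)<1-\alpha .
$$

*(iii) If $\nu<d/4$, then*
$$
\frac nN(\hat t_L-t_0)\overset P\to-A/J<0,\qquad \frac nN(\hat t-t_0)\overset P\to0,
$$
$$
\|\Pi_L-\Pi\|_{TV}\overset P\to1,\qquad c_n\to0 .
$$

*Proof.* Put $z=N^{1/2}(t-t_0)$ and $U_n=N^{-1/2}\partial_t\ell(\theta_0)$. By (3.16) and (4.1), uniformly on $\Theta$,
$$
\begin{aligned}
N^{-1/2}\partial_t\ell(\theta)&=U_n+N^{1/2}\Lambda(t)+o_p(1+r_n+|z|),\\
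N^{-1/2}\partial_t\ell_L(\theta)&=U_n-r_nA+N^{1/2}\Lambda(t)+o_p(1+r_n+|z|).
\end{aligned}\tag{4.9}
$$
These expansions also hold under $P_{n,z^*}$, the law with parameter $(t_0+z^*N^{-1/2},\lambda_0)$, for any fixed $z^*$.

(i) and (ii). Here $r_n\to r$, with $r=0$ in (i) and $r=1$ in (ii). We identify the limit of $U_n$ by an argument going back to Sweeting (1980). Under each $P_{n,z^*}$, (4.9) gives, for fixed $z$,
$$
\log(dP_{n,z}/dP_{n,0})=zU_n-\tfrac12Jz^2+o_p(1).\tag{4.10}
$$
The ratios $dP_{n,z^*\pm1}/dP_{n,z^*}$ have mean one under $P_{n,z^*}$. Markov's inequality and (4.10) therefore show that $U_n$ is tight under this law. So the log-likelihood ratio of $P_{n,z}$ to $P_{n,0}$ is tight under both laws, and they are mutually contiguous.

The statistics
$$
J_n=-N^{-1}\partial_t^2\ell_L(\theta_0),\qquad A_n=nN^{-2}\partial_t(\ell-\ell_L)(\theta_0)
$$
converge to $(J,A)$ under every $P_{n,z}$. Let $(U,J,A)$ be any subsequential limit in law of $(U_n,J_n,A_n)$ under $P_{n,0}$. Le Cam's third lemma gives
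$$
\mathrm E\{F(J,A)\exp(zU-Jz^2/2)\}=\mathrm EF(J,A)
$$
for every $z$ and every bounded continuous $F$. Thus $U$ is $N(0,J)$ given $(J,A)$, and
$$
(U_n,J,A)\overset d\to(J^{1/2}Z,J,A).\tag{4.11}
$$

On $\Theta$ we have $(t-t_0)\Lambda(t)\le-cJ(t-t_0)^2$ for some $c>0$. By (4.9), both maximizers therefore have $z=O_p(1)$, and they solve their score equations in $t$ with probability tending to one. Consequently,
$$
N^{1/2}(\hat t-t_0)=U_n/J+o_p(1),\qquad N^{1/2}(\hat t_L-t_0)=(U_n-rA)/J+o_p(1).
$$
With (4.11), this proves the assertions on the estimates.

Integrating (4.9) shows that $\ell(t,\lambda)-\ell(t_0,\lambda)=zU_n-Jz^2/2+o_p(1)$, uniformly in $\lambda$ and in bounded $z$. It also bounds this difference above by $O_p(1)|z|-cJz^2/4$ on all of $\Theta$. By dominated convergence, the law of $(z,\lambda)$ under $\Pi$ is within $o_p(1)$, in total variation, of a product measure. The first factor is $N(U_n/J,1/J)$. The second has density proportional to $e^{\ell(t_0,\lambda)}$ times the prior at $(t_0,\lambda)$.

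The same holds for $\Pi_L$, with $U_n-rA$ and $\ell_L$ in place of $U_n$ and $\ell$. By the last assertion in (4.1), $(\ell-\ell_L)(t_0,\lambda)$ is constant in $\lambda$ up to $o_p(1)$, so the distance between the second factors tends to zero. The distance between the first factors is $2\Phi(rAJ^{-1/2}/2)-1$. Finally, outside an event of vanishing probability, the credible interval covers $\phi_0$ exactly when $|U_n-rA|\le z_\alpha J^{1/2}$. The limit of $c_n$ follows from (4.11).

(iii) Here $r_n\to\infty$ and $r_nN^{-1/2}=N/n\to0$. For fixed $\delta>0$ and $z=\pm\delta r_n$, (4.9) gives
$$
\log(dP_{n,z}/dP_{n,0})=zU_n-\tfrac12Jz^2+o_p(r_n^2).
$$
The left side is bounded above in probability. Hence $|U_n|/r_n\le\delta J/2+o_p(1)$ for every $\delta$, that is, $U_n=o_p(r_n)$.

Put $\bar z=0$ for $\ell$ and $\bar z=-r_nA/J$ for $\ell_L$, and fix $\delta>0$. By (4.9) and the monotonicity of $\Lambda$, there is $c>0$ such that the following holds for all $\lambda$, with probability tending to one. The derivative of either function in $z$ exceeds $cJ\delta r_n$ when $z\le\bar z-\delta r_n$, and it is below $-cJ\delta r_n$ when $z\ge\bar z+\delta r_n$.

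So the maximizer lies within $\delta r_n$ of $\bar z$, and the posterior probability of $|z-\bar z|\le2\delta r_n$ tends to one. Since $\delta$ is arbitrary and $A>0$ almost surely, all assertions in (iii) follow. ∎

**Remark 4.1.** For $\nu\ge d/4$, (4.10) and (4.11) show that the submodel with $\lambda_0$ known is locally asymptotically mixed normal. In case (i), $\hat t_L$ is therefore efficient in the sense of Jeganathan (1982), although $\lambda$ is not estimated consistently. This includes the range $d/4<\nu<d/2$, where the ratio of the approximate to the exact likelihood tends to zero.

The leading bias can be removed with a single evaluation of (2.3).

**Corollary 4.1.** *Under the conditions of Theorem 4.1, let $\tilde\theta\in\Theta$ be arbitrary and possibly data dependent. Replace $\ell_L$ by*
$$
\ell_C(\theta)=\ell_L(\theta)+(\phi/\tilde\phi)^{2\gamma}\,T(\tilde\theta).
$$
*Then the conclusions of Theorem 4.1(i) hold for all $\nu\ge d/4$. For $\nu<d/4$, the error of the resulting estimate of $t$ is $o_p(N/n)$.*

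*Proof.* By Theorem 3.1, $\partial_t(\ell-\ell_C)=o_p(N^2/n)$ uniformly. So $\ell_C$ satisfies the first line of (4.9). The added term does not depend on $\lambda$, and the preceding proof applies with $r_nA$ replaced by zero. ∎

## 5. Examples

For Poisson data, $b''=b'''=b^{(4)}=e^u$, and (3.1) becomes
$$
B=\frac{k_3}{12}\int_D\rho^{2\gamma-1}.\tag{5.1}
$$
For binary data with the logit link, $(b''')^2/w=w(1-4w)$ and $b^{(4)}=w(1-6w)$. Hence
$$
B=\int_D\rho^{2\gamma-1}\Big\{\frac{k_0^2}4\,w+\frac{k_3}{12}(1-4w)\Big\}.\tag{5.2}
$$
Both expressions are positive for every continuous $u_0$.

### 5.1. A one-dimensional exponential model

**Example 5.1.** Let $d=1$ and $\nu=1/2$. Then $\gamma=1/2$, $k(x)=e^{-|x|}/2$, $k_0=1/2$ and $k_3=1/12$. By Theorem 3.1,
$$
\ell(\theta)-\ell_L(\theta)\to\frac\phi{144}\quad\text{(Poisson)},\qquad 
\ell(\theta)-\ell_L(\theta)\to\frac\phi{144}\int_0^1(1+5w)\quad\text{(binary)}.
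$$
For Poisson data, the limit depends on neither the true surface nor the design density. The error does not vanish, but inference is asymptotically exact because $\nu>1/4$.

### 5.2. Two-dimensional models

**Example 5.2.** Let $d=2$ and $\nu=1$, the usual choice in applications of INLA. Again $\gamma=1/2$, and $\ell-\ell_L\to\phi B>0$. Marginal likelihoods are thus underestimated by a factor that does not tend to one. Nevertheless, Theorem 4.1(i) gives $\|\Pi_L-\Pi\|_{TV}\overset P\to0$.

**Example 5.3.** Let $d=2$ and $\nu=1/2$. This is the exponential model, with $\phi=2\pi\sigma^2\kappa$. Here $\gamma=2/3$ and $k_0=3^{-3/2}$. The error in the log-likelihood grows like $n^{1/3}$. Since $\nu=d/4$, the bias and the standard error of $\hat t_L$ are both of order $n^{-1/3}$. For Poisson data, the downward bias, measured in standard errors, tends to
$$
\frac A{J^{1/2}}=\frac{\sqrt6\,k_3}{9\,k_0^{1/2}}\;\phi_0\;\frac{\int_D\rho^{1/3}}{\big(\int_D\rho^{2/3}\big)^{1/2}} .
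$$
Denser sampling therefore does not restore the nominal coverage, whereas the correction in Corollary 4.1 does.

## 6. Summary and discussion

We have found the exact order and the leading constant of the Laplace error in a geostatistical generalized linear model under fixed domain asymptotics. For Poisson and binomial data there are two thresholds. The likelihood itself is accurately approximated exactly when $\nu>d/2$. Inference on the parameters is asymptotically exact precisely when $\nu>d/4$. The Laplace estimate of the microergodic parameter is consistent for every $\nu$, but below the second threshold its error is dominated by a downward bias.

The setting has some restrictions. The smoothness is fixed, the link is canonical, and no finite element approximation of the field is involved. The regression coefficients are treated as parameters and not as part of the latent vector.

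We have also assumed that the sites fill the domain on which the field is defined. This is used in Proposition 3.1, where the sampling density must be bounded away from zero. For a stationary field, or a field defined on a larger region than the one sampled, we expect the same thresholds and constants, because the boundary layer contains a vanishing share of the sites. A proof along the present lines would need the bounds (3.4) up to the boundary of the sampled region, and we have not established them there.
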